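\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\sm}{\setminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\claimtext}[1]{\begin{minipage}[c]{0.82\textwidth}\em #1\end{minipage}}

\title{The edge-Erd\H os-P\'osa function\\ of $K_4$-subdivisions is $\Theta(k\log k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a graph has no $k$ edge-disjoint $K_4$-subdivisions, then $O(k\log k)$ edges suffice to meet all of its $K_4$-subdivisions. This improves the bound $O(k^8\log k)$ of Bruhn and Heinlein and is best possible. More generally, the optimal bound for graphs without a $K_t$-minor is $\Theta(k\log\min\{k,t\})$.
\end{abstract}

\section{Introduction}

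The number of vertices needed to meet all cycles of a graph exceeds the maximum number of disjoint cycles by at most a logarithmic factor:

\begin{theorem}[Erd\H os and P\'osa \cite{EP}]
In a graph without $k$ disjoint cycles, some set of $O(k\log k)$ vertices meets all cycles.
\end{theorem}

A family $\mathcal F$ of graphs is said to have the \emph{Erd\H os-P\'osa property} with \emph{bounding function} $f$ if, whenever a graph has no $k$ disjoint subgraphs from $\mathcal F$, all its subgraphs from $\mathcal F$ can be met by at most $f(k)$ vertices. For \emph{$H$-expansions}, the graphs that have a given graph $H$ as a minor, this property is well understood. Robertson and Seymour~\cite{RS} showed that it holds exactly when $H$ is planar, and the bound for cycles is now known to carry over.

\begin{theorem}[Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR}]\label{vertexthm}
For every planar graph $H$, the $H$-expansions have the Erd\H os-P\'osa property with a bounding function in $O(k\log k)$.
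\end{theorem}

The \emph{edge-Erd\H os-P\'osa property} is defined in the same way, with edge-disjoint subgraphs and a set of at most $f(k)$ edges. Here planarity is not sufficient: the property fails for expansions of long ladders and of subcubic trees of large pathwidth~\cite{BHJ,SU}. One of the few positive results concerns $H=K_4$, for which minors and subdivisions amount to the same thing.

\begin{theorem}[Bruhn and Heinlein \cite{BH}]\label{oldthm}
$K_4$-subdivisions have the edge-Erd\H os-P\'osa property with a bounding function in $O(k^8\log k)$.
\end{theorem}

To our knowledge this is the best bound so far. Bruhn and Heinlein also note the lower bound $\Omega(k\log k)$, and they do not expect that optimising their proof would lead below $O(k^4)$. We close the gap.

\begin{theorem}\label{mainthm}
In a graph without $k$ edge-disjoint $K_4$-subdivisions, some set of $O(k\log k)$ edges meets all $K_4$-subdivisions.
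\end{theorem}

The logarithmic factor turns out to be caused by large clique minors alone. Let $f(k,t)$ be the least integer such that in every graph with no $K_t$-minor and no $k$ edge-disjoint $K_4$-subdivisions, some set of at most $f(k,t)$ edges meets all $K_4$-subdivisions. We determine $f(k,t)$ up to an absolute constant factor.

\begin{theorem}\label{twoparam}
For all $k\ge2$ and $t\ge5$ we have $f(k,t)=\Theta(k\log\min\{k,t\})$.
\end{theorem}

In particular, the bounding function is linear in planar graphs, and in every other proper minor-closed class. The vertex analogue of this consequence is due to Fomin, Saurabh and Thilikos~\cite{FST}.

A common way to obtain a bound of order $k\log k$ is to reduce the graph until it contains a target subgraph of logarithmic size, to delete that subgraph and to apply induction. For edge versions this scheme is described by Cames van Batenburg, Joret and Ulmer~\cite{CJU}. Small $K_4$-subdivisions, however, need not exist even in $3$-connected graphs, as wheels and circular ladders show. We therefore look for a $K_4$-subdivision that may be arbitrarily large, but whose deletion lowers the size of a smallest edge hitting set by only $O(\log k)$.

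\bigskip

Edge versions with a bound $O(k\log k)$ were already known for expansions of the multigraph with two vertices and $r$ parallel edges~\cite{CRST}, and for cycles of length at least $\ell$~\cite{CJU}, where $r$ and $\ell$ are fixed. Steck and Ulmer~\cite{SU} established the edge-property for the house graph and for the ladder with three rungs. For further results see the survey~\cite{RT}.

We do not use Theorems~\ref{vertexthm} and~\ref{oldthm}, but we borrow several ideas. Ladders and fans, which occupy Section~\ref{sec:strips}, are also the hardest case in~\cite{BH}. Section~\ref{sec:few} is related to the main technical theorem of~\cite{CHJR} and to its predecessor for wheels~\cite{wheels}. As in those articles, we contract connected sets of bounded size and apply a theorem on small minors in dense graphs. The marking argument in Lemma~\ref{decomp} is the usual construction of a protrusion decomposition (see~\cite{FLMS}), and the exchange step at the end of Section~\ref{sec:few} resembles an argument of Gupta et al.~\cite{GLLMW}.

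\section{Preliminaries}

Graphs are finite and simple, and $\log$ is the binary logarithm. Our notation follows Diestel~\cite{Die}; in particular, an $A$--$B$-path meets $A$ only in its first and $B$ only in its last vertex. For an edge set $A$, the graph $H+A$ arises from $H$ by adding these edges and their ends. For a vertex set $C$ of a graph $G$, let $N(C)$ be the set of neighbours of $C$ outside $C$, and let $G_C$ be the subgraph formed by the edges with at least one end in $C$.

We work with edge weights $w\colon E(G)\to\mathbb Z_{\ge0}$ and write $w(A)=\sum_{e\in A}w(e)$. A \emph{packing} is a family of $K_4$-subdivisions in $G$, with repetitions allowed, that uses each edge $e$ at most $w(e)$ times. A \emph{hitting set} is an edge set that meets every $K_4$-subdivision. We denote by $\nu(G,w)$ the largest size of a packing and by $\tau(G,w)$ the smallest weight of a hitting set.

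\subsection{Series-parallel graphs}

We call a graph \emph{series-parallel} if it contains no $K_4$-subdivision, or equivalently, no $K_4$-minor.

\begin{lemma}\label{sp}\leavevmode
\begin{enumerate}[\rm (i)]
\item A series-parallel graph on $n\ge3$ vertices has at most $2n-3$ edges. It has a tree-decomposition in which every bag has exactly three vertices and adjacent bags share exactly two.
\item If two series-parallel graphs intersect in a $K_2$, their union is series-parallel.
\item Let $G$ have minimum degree at least $3$, and let $\emptyset\ne C\subseteq V(G)$. If $|N(C)|\le1$, then $G_C$ is not series-parallel. If $N(C)\subseteq\{u,v\}$ for distinct $u,v\notin C$, then $G_C+uv$ is not series-parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
Series-parallel graphs are the graphs of treewidth at most $2$, for which (i) and (ii) are standard; see~\cite{Bod,Die}. Each graph in (iii) has at least four vertices, and its vertices of degree at most $2$ are pairwise adjacent. But two leaves of a decomposition as in (i) would yield two non-adjacent vertices of degree at most~$2$.
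\end{proof}

\section{First reductions}

Our upper bounds come from the following weighted statement.

\begin{theorem}\label{weighted}
There is a constant $c$ such that $\tau(G,w)\le c\,\nu(G,w)\log t$ for every $t\ge2$, every graph $G$ without a $K_t$-minor and all weights $w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm} and of the upper bound in Theorem~\ref{twoparam}]
A graph without $k$ edge-disjoint $K_4$-subdivisions has no $K_{4k}$-minor. Apply Theorem~\ref{weighted} with unit weights and with $4k$, respectively $\min\{4k,t\}$, in the role of $t$.
\end{proof}

In Section~\ref{sec:degree} we reduce Theorem~\ref{weighted} to finding a single suitable $K_4$-subdivision in a graph of minimum degree at least $3$. In Section~\ref{sec:skeletons} we split this task into two independent lemmas about ladder-like subgraphs, called strips. The first says that every connected strip can be used at constant cost, and the second that $O(\log t)$ strips are enough. They are proved in Sections~\ref{sec:strips} and~\ref{sec:few}.

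\subsection{Reduction to minimum degree three}\label{sec:degree}

For a subgraph $K$, let $w_K$ arise from $w$ by lowering the weight of each edge of $K$ by~$1$.

\begin{lemma}\label{key}
There is a constant $c$ with the following property. If a non-empty graph $G$ has minimum degree at least $3$, no $K_t$-minor and positive weights $w$, then it contains a $K_4$-subdivision $K$ with $\tau(G,w)\le\tau(G,w_K)+c\log t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{weighted}]
We use induction on $|V(G)|$, and subject to that on $|E(G)|+w(E(G))$. The empty graph is trivial. Edges of weight $0$ and vertices of degree at most $1$ can be deleted without changing $\nu$ or $\tau$.

Assume that a vertex $v$ has exactly two neighbours $x,y$, where $w(vx)\le w(vy)$. Let $G'=(G-v)+xy$, which is a minor of $G$. Put $w'(xy)=w(xy)+w(vx)$, reading $w(xy)=0$ if $xy\notin E(G)$, and keep all other weights. A packing in $G'$ becomes one in $G$ if we replace $xy$ by the path $xvy$ in up to $w(vx)$ of its members. Hence $\nu(G',w')\le\nu(G,w)$. Next, let $F'$ be a hitting set of $G'$. If $xy\notin F'$, then $F'$ is a hitting set of $G$ by Lemma~\ref{sp}~(ii). If $xy\in F'$, then $(F'\cap E(G))\cup\{vx\}$ is a hitting set of $G$ of weight $w'(F')$. Hence $\tau(G,w)\le\tau(G',w')$, and we are done by induction.

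In the remaining case, take $K$ from Lemma~\ref{key}. As $\nu(G,w)\ge\nu(G,w_K)+1$, induction gives
\[
\tau(G,w)\le c\,\nu(G,w_K)\log t+c\log t\le c\,\nu(G,w)\log t.\qedhere
\]
\end{proof}

Until the end of Section~\ref{sec:few} we fix $G$, $w$ and $t$ such that
\begin{equation}\label{standing}
\claimtext{$G$ is non-empty, has minimum degree at least $3$ and no $K_t$-minor, and every edge has weight at least $1$.}
\end{equation}

\subsection{Skeletons and strips}\label{sec:skeletons}

Let $A^\circ\subseteq A\subseteq E(G)$. The set $A^\circ$ \emph{represents} $A$ if the following holds for every subgraph $H$ of $G-A$: if $H+A$ contains a $K_4$-subdivision, then so does $H+A^\circ$. The set $A^\circ$ is \emph{$\gamma$-cheap in $A$} if for every hitting set $F$ of $G$ there is a hitting set $F'$ of $G$ with
\begin{equation}\label{cheap}
F'\sm A=F\sm A\qquad\text{and}\qquad w(F')\le w(F)-|F\cap A^\circ|+\gamma.
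\end{equation}
If $A^\circ$ has both properties, it is a \emph{$\gamma$-skeleton} of $A$. For example, every edge set $A$ is an $|A|$-skeleton of itself.

\begin{lemma}\label{additive}\leavevmode
\begin{enumerate}[\rm (i)]
\item Let $A_1,A_2\subseteq E(G)$ be disjoint. If $A_i^\circ$ represents $A_i$ for $i=1,2$, then $A_1^\circ\cup A_2^\circ$ represents $A_1\cup A_2$. If $A_i^\circ$ is $\gamma_i$-cheap in $A_i$ for $i=1,2$, then $A_1^\circ\cup A_2^\circ$ is $(\gamma_1+\gamma_2)$-cheap in $A_1\cup A_2$.
\item If $A$ contains the edge set of a $K_4$-subdivision and has a $\gamma$-skeleton, then there is a $K_4$-subdivision $K$ with $\tau(G,w)\le\tau(G,w_K)+\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the definitions first to $A_1$ and then to $A_2$. Note that modifying $F$ within $A_1$ does not change $F\cap A_2^\circ$.

In (ii), the skeleton $A^\circ$ contains the edge set of a $K_4$-subdivision $K$. Let $F$ be a hitting set with $w_K(F)=\tau(G,w_K)$. Then \eqref{cheap} yields a hitting set $F'$ with $w(F')\le w(F)-|F\cap E(K)|+\gamma=w_K(F)+\gamma$.
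\end{proof}

A subgraph $S$ of $G$ is a \emph{strip} if its vertices can be arranged in two disjoint non-empty sequences $a_0,\dots,a_p$ and $b_0,\dots,b_q$, the \emph{rails}, such that
\begin{itemize}
\item every edge of $S$ is a \emph{rail edge} $a_{i-1}a_i$ or $b_{j-1}b_j$, or a \emph{rung} $a_ib_j$;
\item no two rungs \emph{cross}, that is, there are no rungs $a_ib_j$ and $a_{i'}b_{j'}$ with $i<i'$ and $j>j'$; and
\item among the vertices of $S$, only the \emph{corners} $a_0,b_0,a_p,b_q$ may be incident with edges of $G$ outside $S$.
\end{itemize}
Consecutive vertices of a rail need not be adjacent; see Figure~\ref{fig:strip}. Strips are outerplanar and thus series-parallel. A single edge is a strip.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=2mm}]
\foreach \i in {0,...,5} \node[vx] (a\i) at (1.44*\i,1.1) {};
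\foreach \j in {0,...,6} \node[vx] (b\j) at (1.2*\j,0) {};
\draw[very thick] (a0)--(a1)--(a2) (a3)--(a4)--(a5);
\draw[very thick] (b0)--(b1)--(b2)--(b3)--(b4)--(b5)--(b6);
\foreach \i/\j in {0/0,0/1,1/1,2/2,2/3,3/3,3/4,4/5,5/5,5/6} \draw (a\i)--(b\j);
\node[left=3pt] at (a0) {$a_0$};
\node[left=3pt] at (b0) {$b_0$};
\node[right=3pt] at (a5) {$a_p$};
\node[right=3pt] at (b6) {$b_q$};
\end{tikzpicture}
\caption{A strip}\label{fig:strip}
\end{figure}

\begin{lemma}\label{striplem}
The edge set of every connected strip has a $200$-skeleton.
\end{lemma}

\begin{lemma}\label{fewlem}
There are $O(\log t)$ edge-disjoint connected strips whose union contains a $K_4$-subdivision. The implicit constant is absolute.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $A$ be the set of edges of the strips in Lemma~\ref{fewlem}. By Lemmas~\ref{striplem} and~\ref{additive}~(i), it has an $O(\log t)$-skeleton. Now apply Lemma~\ref{additive}~(ii).
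\end{proof}

\section{Skeletons of strips}\label{sec:strips}

This section contains the proof of Lemma~\ref{striplem}. A strip with few disjoint rungs consists of a bounded number of fans and further edges, and these are easy to treat. In any other strip we shall see that a short initial piece together with a path through the remainder is essentially all that a $K_4$-subdivision needs. The main work lies in choosing this path so that it is cheap.

\subsection{Substrips}

Let $S$ be a strip. Its rungs are linearly ordered by setting $a_ib_j\le a_{i'}b_{j'}$ if $i\le i'$ and $j\le j'$. By \eqref{standing},
\begin{equation}\label{hasrung}
\claimtext{every vertex of a strip that is not a corner is incident with a rung.}
\end{equation}
Since rungs do not cross, the two ends of a rung separate, in $S$, the vertices that precede them on the rails from those that follow them.

For rungs $r=a_ib_j\le r'=a_{i'}b_{j'}$, let $S[r,r']$ be the subgraph of $S$ induced by $a_i,\dots,a_{i'}$ and $b_j,\dots,b_{j'}$. This is again a strip, and its rungs are the rungs of $S$ from $r$ to $r'$. It is connected if $S$ is, because any detour outside $S[r,r']$ can be replaced by $r$ or $r'$. An \emph{$r$--$r'$-path} is an $\{a_i,b_j\}$--$\{a_{i'},b_{j'}\}$-path.

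\begin{lemma}\label{outside}
Let $L$ be a strip in which $r=a_0b_0$ and $r'=a_pb_q$ are disjoint rungs, and let $H$ be a subgraph of $G-E(L)$.
\begin{enumerate}[\rm (i)]
\item If $H$ has no $r$--$r'$-path and $H+\{r,r'\}$ is series-parallel, then $H\cup L$ is series-parallel.
\item Let $H$ have an $r$--$r'$-path. If $L$ has two disjoint $r$--$r'$-paths $P_1,P_2$ and a rung $r''$ disjoint from $r$ and $r'$, then $(H\cup P_1\cup P_2)+\{r,r',r''\}$ is not series-parallel.
\item Let $H$ have an $r$--$r'$-path. If $L$ is connected and has pairwise disjoint rungs $r=\rho_0<\rho_1<\dots<\rho_6=r'$, then $H\cup L$ is not series-parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
After deleting isolated vertices, $H$ meets $L$ only in ends of $r$ and $r'$.

In (i), the edges $r$ and $r'$ lie in different components of $H+\{r,r'\}$, and we apply Lemma~\ref{sp}~(ii) twice.

In (ii), each of $P_1,P_2$ has one end of $r''$ as an inner vertex. Take $P_1$, $P_2$, the three rungs and an $r$--$r'$-path in $H$. Contracting $r$ and $r'$ turns their union into a $K_4$-subdivision.

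For (iii), let $L_1=L[\rho_0,\rho_2]$ and $L_2=L[\rho_4,\rho_6]$. As $L[\rho_2,\rho_6]$ is connected, $(H\cup L)-E(L_1)$ has a $\rho_0$--$\rho_2$-path. If $L_1$ has two disjoint $\rho_0$--$\rho_2$-paths, we are therefore done by (ii). By Menger's theorem we may thus assume that a vertex $u$ of $L_1$ lies on all $\rho_0$--$\rho_2$-paths in $L_1$. In the same way, a vertex $v$ of $L_2$ lies on all $\rho_4$--$\rho_6$-paths in $L_2$.

Let $C$ be the vertex set of the component of $L-\{u,v\}$ that contains $\rho_3$. Then $C$ contains no corner of $L$, so that $G_C\subseteq L$ and $N(C)\subseteq\{u,v\}$. The part of a $\rho_0$--$\rho_2$-path in $L_1$ up to $u$ avoids $C$, and likewise some path from $v$ to $\rho_6$ avoids $C$. With $r$, $r'$ and the path in $H$ we find a $u$--$v$-path in $H\cup L$ that avoids $C$. Thus $H\cup L$ contains a subdivision of $G_C+uv$, and Lemma~\ref{sp}~(iii) applies.
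\end{proof}

\subsection{Fans}

A \emph{fan} is a strip in which one rail consists of a single vertex $x$, the \emph{centre}. Let $b_0,\dots,b_q$ be the other rail. If $q\ge2$, then by \eqref{standing} the fan contains the whole path $b_0\dots b_q$, its \emph{rim}, and all the \emph{inner spokes} $xb_1,\dots,xb_{q-1}$.

\begin{lemma}\label{fan}\leavevmode
\begin{enumerate}[\rm (i)]
\item In a fan with $q\ge4$, let $A$ consist of the rim edges and all inner spokes, and let $A^\circ$ consist of the rim edges and any three inner spokes. Then $A^\circ$ is a $5$-skeleton of $A$.
\item The edge set of every fan has a $7$-skeleton.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H\subseteq G-A$. A $K_4$-subdivision in $H+A$ uses at most three edges at $x$, and so lies in $H+A^\circ$ for some choice of the three spokes. As $H$ has no edge at $b_1,\dots,b_{q-1}$, the graphs $H+A^\circ$ for the different choices are subdivisions of one and the same graph. Hence every choice represents $A$.

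Given a hitting set $F$, obtain $F'$ by removing from $F$ all rim edges except the first and the last rim edge that lie in $F$. Suppose that $G-F'$ contains a $K_4$-subdivision $K$. Then $K$ uses a removed edge. In $G-F'$, the vertex $x$ separates the part of the rim between the two retained edges from all other vertices. Being $2$-connected, $K$ must lie in the fan, which is impossible. So $F'$ is a hitting set. Moreover, $|F'\cap A^\circ|\le5$, and thus $w(F')\le w(F)-|F\sm F'|\le w(F)-|F\cap A^\circ|+5$.

(ii) If $q\le3$, the fan has at most seven edges. Otherwise it has at most two edges outside $A$, and we use (i) and Lemma~\ref{additive}~(i).
\end{proof}

\subsection{A cheap path}

The next lemma rests on the following idea. We select edges in such a way that a minimal hitting set, for each selected edge it contains, spends a fixed fraction of the weight needed to cut the strip in two. If it contains many of them, it can afford to cut the strip instead.

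\begin{lemma}\label{path}
Let $M$ be a connected strip with $p,q\ge1$. Then there is a set $M^\circ$ that is $128$-cheap in $E(M)$ and contains the edges of an $\{a_0,b_0\}$--$\{a_p,b_q\}$-path.
\end{lemma}
\begin{proof}
Let $Z\subseteq E(M)$ be a set of minimum weight that separates $\{a_0,b_0\}$ from $\{a_p,b_q\}$ in $M$, and put $\theta=w(Z)/23>0$. An edge of $M$ is \emph{heavy} if its weight is at least $\theta$, and \emph{light} otherwise. The heavy rail edges partition the vertices of the rails into maximal, possibly trivial, paths. In their natural order, let these be $I_0,\dots,I_\alpha$ for the first rail and $J_0,\dots,J_\beta$ for the second.

The \emph{bundle} $B_{ij}$ is the set of rungs between $I_i$ and $J_j$. It is \emph{big} if $w(B_{ij})\ge21\theta$. For a big bundle $B$ with first rung $r$ and last rung $r'$, put $L_B=M[r,r']$. Bundles are intervals in the order of the rungs. Hence the strips $L_B$ are pairwise edge-disjoint, and the set of rungs of $L_B$ is $B$. Both rails of $L_B$ are paths of heavy edges.

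We first show:
\begin{equation}\label{goodrung}
\claimtext{every big bundle $B$ contains a rung $e_B$ such that $F\sm\{e_B\}$ is a hitting set whenever $F$ is a hitting set with $w(F\cap E(L_B))<\theta$.}
\end{equation}
No such $F$ contains a heavy edge of $L_B$. If $B$ has a heavy rung, we may thus take it as $e_B$. So assume that all rungs in $B$ are light.

Consider the case that the rungs of $B$ at some vertex $x$ have total weight at least $5\theta$. They are the rungs of a fan in $L_B$ with centre $x$, whose inner spokes have total weight more than $3\theta$. Let $e_B$ be any inner spoke. A set $F$ as in \eqref{goodrung} misses the rim. It also misses inner spokes of total weight more than $2\theta$, and hence at least three of them. Thus $F$ misses a set $A^\circ$ as in Lemma~\ref{fan}~(i). Since $A^\circ$ represents $A$, even $F\sm A$ is a hitting set.

In the other case, the rungs of $B$ at any one vertex have total weight less than $5\theta$. As $B$ is big and its rungs are light, we can choose $e_B\in B$ so that the rungs of $B$ before $e_B$ and the rungs of $B$ after $e_B$ each have total weight at least $\theta$. Let $F$ be as in \eqref{goodrung}, and let $r$ and $r'$ be the first and the last rung in $B\sm F$. Then $r<e_B<r'$. The rungs of $B$ that meet $r$ or $r'$ have total weight less than $20\theta$, while $w(B\sm F)>20\theta$. So some $r''\in B\sm F$ is disjoint from $r$ and $r'$. As $r<r''<r'$, the rungs $r$ and $r'$ are disjoint, too. Put $L=M[r,r']$ and $H=G-F-E(L)$. The series-parallel graph $G-F$ contains $H$, both rails of $L$ and $r,r',r''$. By Lemma~\ref{outside}~(ii), there is no $r$--$r'$-path in $H$. By Lemma~\ref{outside}~(i), the graph $H\cup L$ is series-parallel, and it contains $(G-F)+e_B$. This proves~\eqref{goodrung}.

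\medskip
Let $M^\circ$ consist of all heavy rail edges and of the rungs $e_B$ of all big bundles. We claim that
\begin{equation}\label{through}
\claimtext{$M^\circ$ contains the edges of an $\{a_0,b_0\}$--$\{a_p,b_q\}$-path.}
\end{equation}
If $\alpha=0$ or $\beta=0$, one of the rails is such a path. Otherwise, note that the pairs $(i,j)$ with $B_{ij}\ne\emptyset$ form a chain in the product order. Extend it to a lattice path from $(0,0)$ to $(\alpha,\beta)$ in which every step raises one coordinate by~$1$. Let $(i,j)$ be a point where this path turns; by symmetry, let its neighbours be $(i-1,j)$ and $(i,j+1)$. The vertex set of $I_0\cup\dots\cup I_{i-1}\cup J_0\cup\dots\cup J_j$ contains $a_0,b_0$ but neither $a_p$ nor $b_q$. The edges of $M$ that leave this set are the rungs in $B_{ij}$ and at most two light rail edges. Hence $w(B_{ij})\ge23\theta-2\theta$, and $M^\circ$ contains a rung between $I_i$ and $J_j$. Any two successive turns agree in one coordinate. The first turn has $i=0$ or $j=0$, and the last has $i=\alpha$ or $j=\beta$. This implies~\eqref{through}.

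\medskip
It remains to verify \eqref{cheap} with $\gamma=128$ for a given hitting set $F$. Removing an edge of $M$ from $F$ does not increase $w(F)-|F\cap M^\circ|$. We may therefore assume that $F\sm\{e\}$ is not a hitting set for any $e\in F\cap E(M)$. Then \eqref{goodrung} gives
\begin{equation}\label{pays}
w(F\cap E(L_B))\ge\theta\quad\text{\em for every big bundle $B$ with $e_B\in F$.}
\end{equation}
Let $n=|F\cap M^\circ|$. If $n\le128$, we take $F'=F$. So let $n>128$.

Let $P$ and $Q$ be the maximal paths of heavy rail edges outside $F$ that start in $a_0$ and $b_0$, respectively. Define $P'$ and $Q'$ in the same way from $a_p$ and $b_q$. Each of these four (possibly trivial or equal) paths is left by at most one rail edge. Let $\Phi$ be the set of these at most four edges; each of them is light or lies in $F$. Let $W$ be the set of rungs that join $P$ to $Q$ or $P'$ to $Q'$. Note that $W\subseteq B_{00}\cup B_{\alpha\beta}$. Put
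\begin{gather*}
F_0=F\cap(\Phi\cup W),\qquad F_1=(F\cap E(M))\sm F_0,\\
F'=(F\sm F_1)\cup\Phi\cup Z.
\end{gather*}
We claim that
\begin{equation}\label{newhit}
\text{\em $F'$ is a hitting set.}
\end{equation}
Suppose that $K$ is a $K_4$-subdivision in $G-F'$. Then $K$ contains an edge $f\in F_1$. It also contains an edge outside $M$, as $M$ is series-parallel, and some cycle of $K$ passes through both edges. Hence $f$ lies on a path $R$ in $M-F'$ between two corners of $M$. Since $R$ avoids $Z$, we may assume by symmetry that its ends are $a_0$ and $b_0$.

A rung from $P$ to a vertex outside $Q$ would cross any rung from $Q$ to a vertex outside $P$. Using symmetry again, we may assume that all rungs at $P$ end in $Q$. Let $b_j$ be the last vertex of $Q$ in which such a rung ends, with $j=0$ if there is none, and let $U=V(P)\cup\{b_0,\dots,b_j\}$. All rungs at $b_0,\dots,b_{j-1}$ end in $P$, since rungs do not cross. Thus every edge of $M-\Phi$ that leaves $U$ is incident with $b_j$. As both ends of $R$ are in $U$, the whole path $R$ stays in $U$. So $f$ is an edge of $P$ or $Q$, or it lies in $W$. Either way $f\notin F_1$, and this contradiction proves~\eqref{newhit}.

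We have $w(F')\le w(F)-w(F_1)+4\theta+23\theta$. To obtain \eqref{cheap} it is thus enough to show that
\begin{equation}\label{count}
w(F_1)\ge n+27\theta-128.
\end{equation}
The set $F_0$ contains at most four rail edges and at most two rungs of $M^\circ$. Hence $w(F_1)\ge n-6$, which gives \eqref{count} if $\theta\le4$. Now let $\theta>4$, and let $F\cap M^\circ$ consist of $n_1$ rail edges and $n_2$ rungs. These rail edges are heavy, so $w(F_1)\ge(n_1-4)\theta$. Moreover, $F_0$ meets at most six of the edge-disjoint strips $L_B$, and so \eqref{pays} yields $w(F_1)\ge(n_2-6)\theta$. Taking the average, we get
\[
w(F_1)\ge\Big(\frac n2-5\Big)\theta=\frac{n\theta}4+\Big(\frac n4-5\Big)\theta\ge n+27\theta.\qedhere
\]
\end{proof}

\subsection{Assembling the skeleton}

\begin{proof}[Proof of Lemma~\ref{striplem}]
Let $S$ be a connected strip with first rung $r$ and last rung $r'$. By \eqref{hasrung}, at most four edges of $S$ lie outside $L=S[r,r']$. By Lemma~\ref{additive}~(i) it suffices to find a $184$-skeleton of $E(L)$.

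Put $\rho_0=r$, and let $\rho_{i+1}$ be the first rung after $\rho_i$ that is disjoint from $\rho_i$, as long as there is one. Let $\rho_\ell$ be the last rung obtained. Then $L[\rho_\ell,r']$ is a fan. For $i<\ell$, let $\sigma_i$ be the rung immediately before $\rho_{i+1}$. Then $L[\rho_i,\sigma_i]$ is a fan, and by \eqref{hasrung} at most two rail edges lie between $\sigma_i$ and $\rho_{i+1}$. By Lemmas~\ref{fan}~(ii) and~\ref{additive}~(i), each of the disjoint sets
\[
A_i=E(L[\rho_i,\rho_{i+1}])\sm\{\rho_{i+1}\}\qquad(0\le i<\ell)
\]
has a $9$-skeleton. If $\ell\le6$, it follows that $E(L)$ has a $61$-skeleton.

Let $\ell\ge7$. Then $E(L)$ is the disjoint union of $A=A_0\cup\dots\cup A_5$ and $E(M)$, where $M=L[\rho_6,r']$. The set $A$ has a $54$-skeleton $A^\circ$. As $\rho_6$ and $r'$ are disjoint, Lemma~\ref{path} yields a set $M^\circ$, and $M^+=M^\circ\cup\{\rho_6,r'\}$ is $130$-cheap in $E(M)$. Thus $A^\circ\cup M^+$ is $184$-cheap in $E(L)$.

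Since $A^\circ$ represents $A$, we only have to check that $A\cup M^+$ represents $E(L)$. Let $H\subseteq G-E(L)$ be such that $H\cup L$ is not series-parallel. If $H$ has no $r$--$r'$-path, then $H+\{r,r'\}$ is not series-parallel by Lemma~\ref{outside}~(i), and $r,r'\in A\cup M^+$. Otherwise $H+(M^+\sm\{\rho_6\})$ has a $\rho_0$--$\rho_6$-path. We apply Lemma~\ref{outside}~(iii) to this graph and the strip $L[\rho_0,\rho_6]$, and see that $H+(A\cup M^+)$ is not series-parallel.
\end{proof}

\section{Few strips}\label{sec:few}

We turn to Lemma~\ref{fewlem}, in which the weights play no role. We will consider a smallest vertex set that cuts $G$ into strips. If every $K_4$-subdivision had many vertices in this set, we could construct a smaller one.

\subsection{Graphs without small $K_4$-subdivisions}

We rely on two published results.

\begin{theorem}[Fiorini, Joret, Theis and Wood \cite{FJTW}]\label{fjtw}
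There is a constant $c_0$ such that every graph with $n\ge1$ vertices and at least $3n$ edges contains a $K_4$-subdivision with at most $c_0\log n$ vertices.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{ast}
Every graph on $n$ vertices without a $K_t$-minor has a separation $(A,B)$ with $|A\cap B|\le t^{3/2}\sqrt n$ and $|A\sm B|,|B\sm A|\le 2n/3$.
\end{theorem}

\begin{lemma}\label{dense}
There is an absolute constant $c_1\ge1$ such that every graph $J$ with no $K_t$-minor and more than $4|V(J)|$ edges contains a $K_4$-subdivision with at most $c_1\log t$ vertices.
\end{lemma}
\begin{proof}
For $x\ge1$ let $\phi(x)=4-x^{-1/4}$, an increasing function with values in $[3,4)$. Choose $n\ge1$ minimal such that some subgraph $J'$ of $J$ has $n$ vertices and more than $\phi(n)n$ edges. Let $(A,B)$ be a separation of $J'$ as in Theorem~\ref{ast}. If $t^{3/2}\sqrt n>n/12$, then $n<144t^3$. Otherwise $|A|,|B|\le3n/4$, and the choice of $n$ implies
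\[
\phi(n)n<\phi(3n/4)(|A|+|B|)\le\phi(3n/4)n+4t^{3/2}\sqrt n.
\]
As $\phi(n)-\phi(3n/4)\ge n^{-1/4}/14$, we get $n\le56^4t^6$ in both cases. Now apply Theorem~\ref{fjtw} to $J'$.
\end{proof}

\begin{lemma}\label{shatter}
For every $\epsilon\in(0,1)$ there is an integer $m\ge3$, depending only on $\epsilon$, such that the following holds. Let $J$ be a graph on $n$ vertices with no $K_t$-minor and no $K_4$-subdivision on at most $c_1m\log t$ vertices. Then we can delete at most $\epsilon n$ vertices of $J$ so that every remaining component has at most $m$ vertices.
\end{lemma}
\begin{proof}
Set
\[
\Delta=\Big\lceil\frac{24}\epsilon\Big\rceil,\quad
\Lambda=\Big\lceil\frac{24(\Delta+1)}\epsilon\Big\rceil,\quad
s=\Big\lceil\frac{3\Lambda^3}\epsilon\Big\rceil,\quad
m=(\Lambda+2)(\Delta+1)s.
\]
We note that
\begin{equation}\label{sparse}
\claimtext{among any $\ell$ disjoint connected vertex sets of $J$, each of size at most $m$, at most $4\ell$ pairs are joined by an edge.}
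\end{equation}
Indeed, otherwise Lemma~\ref{dense}, applied after contracting the sets, shows that the union of at most $c_1\log t$ of them induces a graph with a $K_4$-minor.

We delete vertices in three rounds. First we delete all vertices of degree greater than $\Delta$. By \eqref{sparse} there are at most $8n/\Delta\le\epsilon n/3$ of them. From now on we ignore the resulting components with fewer than $s$ vertices. Every other component can be partitioned into connected sets, called \emph{cells}, of size between $s$ and $(\Delta+1)s$. To see this, take a rooted spanning tree and repeatedly cut off a minimal subtree that consists of a vertex and all its descendants and has at least $s$ vertices. Such a subtree has at most $\Delta s$ vertices. When fewer than $s$ vertices are left, add them to the subtree cut off last.

There are at most $n/s$ cells. In the second round we delete all cells that are adjacent to more than $\Lambda$ others. By \eqref{sparse} there are at most $8n/(s\Lambda)$ such cells, and they contain at most $8(\Delta+1)n/\Lambda\le\epsilon n/3$ vertices. Let $J'$ be the subgraph induced by the remaining cells.

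Consider a cell $Q$ of $J'$. Let $W_1$ be the union of the at most $\Lambda$ cells of $J'$ adjacent to $Q$, and let $W_2$ be the union of the at most $\Lambda^2$ further cells of $J'$, other than $Q$, that are adjacent to $W_1$. Every $Q$--$W_2$-path in $J'$ has a non-empty interior, which lies in $W_1$. Suppose that there are more than $\Lambda^3$ disjoint such paths. Then a set $\mathcal P$ of more than $\Lambda$ of them ends in the same cell $Q'$, and two paths in $\mathcal P$ meet the same cell in $W_1$. Within that cell, take a shortest path between two distinct members of $\mathcal P$. This path, these two members and a third member form a $K_4$-subdivision once $Q$ and $Q'$ are contracted. That is impossible, as $|Q\cup W_1\cup Q'|\le m$.

By Menger's theorem, at most $\Lambda^3$ vertices meet all $Q$--$W_2$-paths in $J'$. In the third round we delete such a set for every $Q$, in total at most $\Lambda^3n/s\le\epsilon n/3$ vertices. A remaining component that meets $Q$ is contained in $Q\cup W_1$ and so has at most $m$ vertices.
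\end{proof}

\subsection{Thin sets}

In the rest of this section we identify components with their vertex sets. A connected vertex set $C$ of $G$ is \emph{thin} if $|N(C)|\le4$ and $G_C$ is a strip. This strip is then connected.

\begin{lemma}\label{decomp}
Let $\emptyset\ne D\subseteq V(G)$ be such that $G_D$ is series-parallel. Then there is a set $Y_D\subseteq D$ with $|Y_D|\le6|N(D)|$ such that every component of $G[D\sm Y_D]$ is thin.
\end{lemma}
\begin{proof}
Take a tree-decomposition of $G_D$ as in Lemma~\ref{sp}~(i), with tree $T$ and bags $V_x$. As $G_D$ has at least four vertices, $T$ has at least two nodes. For each $v\in N(D)$, mark one node whose bag contains $v$. A vertex that lies in only one bag has degree at most $2$ in $G_D$. It therefore belongs to $N(D)$, and its node is marked. In particular, all leaves of $T$ are marked, and so $T$ has at most $|N(D)|$ nodes of degree at least $3$. Mark these as well. Let $Y_D$ be the set of vertices of $D$ in the bags of marked nodes. Then $|Y_D|\le6|N(D)|$.

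Let $C$ be a component of $G[D\sm Y_D]$. The nodes whose bags meet $C$ form a subtree without marked nodes. Hence they lie in the interior of a path $x_0x_1\dots x_{h+1}$ of $T$ whose ends are marked and whose inner nodes are unmarked and have degree $2$. Put $Z_i=V_{x_i}\cap V_{x_{i+1}}$ for $0\le i\le h$. Every edge of $G_C$ lies in one of the bags $V_{x_1},\dots,V_{x_h}$. Every vertex of $N(C)$ also lies in the bag of a marked node, and thus in $Z_0\cup Z_h$. In particular, $|N(C)|\le4$.

For $1\le i\le h$, no vertex lies in $V_{x_i}$ only, and so $V_{x_i}=Z_{i-1}\cup Z_i$. Thus $Z_i$ arises from $Z_{i-1}$ by replacing one vertex with a vertex outside $Z_0\cup\dots\cup Z_{i-1}$. Start two sequences with the two vertices of $Z_0$, and append each new vertex to the sequence of the vertex it replaces. The sequences end in the vertices of $Z_h$, and the pairs $Z_i$ join the two sequences without crossing. The only pair in $V_{x_i}$ besides $Z_{i-1}$ and $Z_i$ consists of consecutive vertices of one sequence.

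Now omit from both sequences all vertices outside $C\cup N(C)$. Neither sequence becomes empty, as the vertices of $C$ have degree at least $3$ in $G_C$. Each vertex of $N(C)$ is still first or last in its sequence. So $G_C$ is a strip with these sequences as rails.
\end{proof}

\subsection{A smallest decomposition}

Call a set $Y\subseteq V(G)$ \emph{admissible} if every component of $G-Y$ is thin. The set $V(G)$ is admissible, while the empty set is not, by Lemma~\ref{sp}~(iii). Let $m$ be the constant of Lemma~\ref{shatter} for $\epsilon=1/2500$, and put $g=5c_1m\log t$.

\begin{lemma}\label{smallY}
If $Y$ is an admissible set of minimum size, then some $K_4$-subdivision in $G$ has at most $g$ vertices in $Y$.
\end{lemma}
\begin{proof}
Suppose, to the contrary, that
\begin{equation}\label{nosmall}
\claimtext{every subgraph of $G$ with at most $g$ vertices in $Y$ is series-parallel.}
\end{equation}
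Note that $g\ge5m\ge4m+3$. We first prove:
\begin{equation}\label{fewcomp}
\claimtext{let $X\subseteq Y$ be such that each component $D$ of $G-X$ has at most $m$ vertices in $Y$. Then $G-X$ has at most $4|X|$ components, and $\sum_D|N(D)|\le20|X|$.}
\end{equation}
By \eqref{nosmall} and Lemma~\ref{sp}~(iii), every component $D$ has $|N(D)|\ge2$. We build a graph $\Gamma$ on $X$, starting without edges. For each component $D$ in turn, we join two vertices of $N(D)$ that are not yet adjacent in $\Gamma$, and assign the new edge to $D$. Suppose that this fails at some point, so that $N(D)$ is already a clique of $\Gamma$. If $|N(D)|\ge3$, then $D$, three of its neighbours and the three components assigned to the edges between them induce a graph with a $K_4$-minor. If $|N(D)|=2$, the same is true of $D$, $N(D)$ and the component assigned to the edge on $N(D)$, by Lemma~\ref{sp}~(iii). These graphs have at most $4m+3$ vertices in $Y$, contrary to \eqref{nosmall}.

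So $\Gamma$ has one edge for every component, and it is a minor of $G$. A $K_4$-subdivision in $\Gamma$ with $\ell$ vertices has $\ell+2$ edges, and gives rise to one in $G$ with at most $\ell+(\ell+2)m\le5m\ell$ vertices in $Y$. By \eqref{nosmall} and Lemma~\ref{dense}, the graph $\Gamma$ therefore has at most $4|X|$ edges.

Next, contract every component of $G-X$ to a single vertex. The resulting minor of $G$ has at most $5|X|$ vertices and at least $\sum_D|N(D)|$ edges. Each of its vertices stands for at most $m$ vertices of $Y$. By \eqref{nosmall} and Lemma~\ref{dense} again, it has at most $20|X|$ edges. This proves \eqref{fewcomp}.

\medskip
Let $J$ arise from $G$ by contracting every component of $G-Y$. Applying \eqref{fewcomp} with $X=Y$ gives $|V(J)|\le5|Y|$. By \eqref{nosmall}, every $K_4$-subdivision in $J$ has more than $g$ vertices. So Lemma~\ref{shatter} yields a set $X_0$ of at most $5\epsilon|Y|$ vertices such that all components of $J-X_0$ have at most $m$ vertices. Replace each contracted vertex in $X_0$ by its at most four neighbours. We obtain a set $X\subseteq Y$ with $|X|\le20\epsilon|Y|$. The replaced vertices are isolated in $J-X$, so the components of $J-X$ still have at most $m$ vertices. In other words, every component $D$ of $G-X$ is made up of at most $m$ vertices of $Y$ and components of $G-Y$.

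For each such $D$, the graph $G_D$ is series-parallel. Indeed, let $K$ be a $K_4$-subdivision in $G_D$. Every vertex of $K$ in $X$ is adjacent in $K$ to a vertex of $D$. A vertex of $Y\cap D$ has at most three neighbours in $K$, and a component of $G-Y$ has at most four neighbours in $G$. Thus $K$ has at most $4m$ vertices in $X$ and at most $5m$ in $Y$, contrary to \eqref{nosmall}.

We may therefore apply Lemma~\ref{decomp} to every component $D$ of $G-X$. The set $Y'=X\cup\bigcup_DY_D$ is admissible, and by \eqref{fewcomp}
\[
|Y'|\le|X|+6\cdot20|X|\le2420\,\epsilon|Y|<|Y|.
\]
This contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fewlem}]
Take $Y$ and a $K_4$-subdivision $K$ as in Lemma~\ref{smallY}. Consider the edges of $K$ with both ends in $Y$, and the graphs $G_C$ for the components $C$ of $G-Y$ that meet $K$. These are edge-disjoint connected strips, and their union contains $K$. Since strips are series-parallel, $K$ does not lie within a single component $C$. As $K$ is connected, each of the strips thus contains an edge of $K$ with an end in $Y$. There are at most $3g=O(\log t)$ such edges.
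\end{proof}

With this, Lemma~\ref{key} and Theorems~\ref{weighted} and~\ref{mainthm} are proved.

\section{Size of the hitting set}

It remains to see that our bounds are tight. As in~\cite{EP} and~\cite{BH}, this follows from the existence of graphs of large girth.

\begin{proof}[Proof of the lower bound in Theorem~\ref{twoparam}]
For every $n\ge10$ there is a graph $G_n$ with $n$ vertices, exactly $3n$ edges and girth greater than $\log_{10}n$. Indeed, the random graph on $n$ vertices with edge probability $10/n$ has $5(n-1)$ edges in expectation, while the expected number of cycles of length at most $\log_{10}n$ is at most $\sum_{3\le i\le\log_{10}n}10^i/(2i)\le n$. So for some outcome at least $3n$ edges survive the deletion of one edge from each of these cycles.

The graph $G_n$ has at most $a=3n/\log_{10}n$ edge-disjoint $K_4$-subdivisions. By Lemma~\ref{sp}~(i), each of its hitting sets has more than $n$ edges.

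Let $\mu=\min\{k,t\}$. If $\mu\le30$, the disjoint union of $k-1$ copies of $K_4$ shows that $f(k,t)\ge k-1$, which suffices. Otherwise put $n=\lfloor(\mu-1)/3\rfloor\ge10$, so that $a\le k-1$ and $n<t$. The disjoint union of $\lfloor(k-1)/a\rfloor$ copies of $G_n$ has no $K_t$-minor and no $k$ edge-disjoint $K_4$-subdivisions. Hence
\[
f(k,t)\ge\frac{k-1}{2a}\,n=\frac{k-1}6\log_{10}n=\Omega(k\log\mu).\qedhere
\]
\end{proof}

We have made no effort to optimise the constant in the upper bound, which is very large because of Lemma~\ref{shatter}. Finally, $K_4$ is the smallest wheel, and our skeletons depend on the simple structure of strips. We do not know whether they have a counterpart for larger wheels.

\begin{question}
Do the expansions of every fixed wheel have the edge-Erd\H os-P\'osa property with a bounding function in $O(k\log k)$?
\end{question}

\end{document}
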